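\documentclass[preprint,3p]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,hyperref}

\newcommand{\alg}{\mathbf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\AutR}{\operatorname{Aut}(\mathbb{R})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\newtheorem*{theoremC*}{Theorem C}

\begin{document}

\begin{frontmatter}

\title{From integrally closed pomonoids to partially ordered groups via~non-crossing~partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  P\v{r}enosil proved that a partially ordered monoid is a nuclear image of a submonoid of a partially ordered group if and only if it is integrally closed. His proof rests on a normalization theorem for a system of rewriting rules. We give a short and self-contained proof, which also covers the commutative and the integral versions of the theorem. The negative cone of the group is written down explicitly in terms of non-crossing partitions of words, and the main verification has two cases. As a supplement, we show by a separate construction that in the integral case the group can be taken to be lattice-ordered. It follows that every finite integral residuated lattice is a nuclear image of a conuclear image of a lattice-ordered group, as P\v{r}enosil conjectured.
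\end{abstract}

\end{frontmatter}

\section{Introduction}

  Many algebras of non-classical logic can be obtained from ordered groups. The prototype of such results is Mundici's representation of MV-algebras as intervals in Abelian lattice-ordered groups ($\ell$-groups)~\cite{mundici86}, from which Dvure\v{c}enskij removed the assumption of commutativity~\cite{dvurecenskij02}. Galatos and Tsinakis~\cite{galatos+tsinakis05} extended it to GMV-algebras, using a procedure in two steps: one passes to a suitable submonoid of the group, and then to the image of a closure operator called a nucleus. P\v{r}enosil~\cite{prenosil21} determined what this procedure produces when the partially ordered group, the submonoid, and the nucleus are all arbitrary. He showed that each integrally closed partially ordered monoid appears at the end of a sequence
\begin{align*}
  \text{partially ordered group} ~ \xrightarrow{\text{submonoid}} ~ \text{cancellative monoid} ~ \xrightarrow{\text{nucleus}} ~ \text{integrally closed monoid.}
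\end{align*}

  The original proof, which is the only one known to us, reverses these arrows one at a time. It constructs an ordered monoid of words, the free unital nuclear preimage, and proves it to be cancellative. Since cancellative monoids need not embed into groups, most of the work then still lies ahead. The order of the enveloping group is presented by five kinds of rewriting rules, and every derivation is brought into a normal form. This requires going through a list of twenty-two ways in which consecutive rules may interact, of which ten are settled by analogy and several others split into subcases~\cite[Section~6]{prenosil21}.

  Here we reverse both arrows at once. Instead of generating the order of the group by rules, we say outright which group words lie below the unit, and we check that the answer is unaffected by cancelling a pair $x x^{-1}$. There are no derivations to normalize, and the cancellativity of the intermediate monoid becomes a consequence of the proof rather than a step in it.

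\subsection*{Preliminaries}

  A \emph{pomonoid} $\alg{M} = \langle M, \leq, \cdot, \e \rangle$ is a monoid carrying a partial order which is preserved by multiplication on either side. A \emph{subpomonoid} is a submonoid with the inherited order. A \emph{pogroup} is a pomonoid which is a group. We write $1$ for the unit of a group, and we call the set of elements $g \leq 1$ its \emph{negative cone}. A pomonoid is \emph{integral} if $a \leq \e$ for all $a$, \emph{cancellative} if each of $xa \leq xb$ and $ax \leq bx$ implies $a \leq b$, and \emph{integrally closed} if
\begin{align*}
  a x \leq a & \implies x \leq \e, & x a \leq a & \implies x \leq \e.
\end{align*}
  Each of the first two properties implies the third.

  A \emph{nucleus} on a pomonoid $\alg{N}$ is an isotone map $\gamma\colon N \to N$ satisfying
\begin{align*}
  & x \leq \gamma(x) = \gamma(\gamma(x)), & & \gamma(x) \gamma(y) \leq \gamma(x y).
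\end{align*}
  Its fixed points, with the inherited order, the product $\gamma(xy)$, and the unit $\gamma(\e)$, form a pomonoid $\alg{N}_{\gamma}$. A pomonoid isomorphic to some $\alg{N}_{\gamma}$ is a \emph{nuclear image} of $\alg{N}$.

\subsection*{Main results}

  Our purpose is to give a simple proof of the following two statements, which are Theorems~A and~B of~\cite{prenosil21}.

\begin{theoremA*}[cf.\ Theorem~\ref{thm: main}]
  A pomonoid is integrally closed (and commutative) if and only if it is a nuclear image of a subpomonoid of some (Abelian) pogroup.
\end{theoremA*}

\begin{theoremB*}[cf.\ Theorem~\ref{thm: main}]
  A pomonoid is integral (and commutative) if and only if it is a nuclear image of a subpomonoid of the negative cone of some (Abelian) pogroup.
\end{theoremB*}

  The whole proof is contained in Sections~\ref{sec: partitions} and~\ref{sec: pogroups}, and it relies on no outside results. It also recovers the more precise statement that the free unital nuclear preimage of an integrally closed pomonoid embeds into a pogroup (Proposition~\ref{prop: preimage}).

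  Section~\ref{sec: l-groups} is a supplement on which Theorems~A and~B do not depend. There we prove the following theorem, whose terminology is recalled at the start of that section.

\begin{theoremC*}[cf.\ Theorems~\ref{thm: sl-monoids} and~\ref{thm: finite rls}]
  Each integral s$\ell$-monoid is a nuclear image of a sub-s$\ell$-monoid of the negative cone of an $\ell$-group. Each finite integral residuated lattice is a nuclear image of a conuclear image of (the negative cone of) an $\ell$-group.
\end{theoremC*}

  This strengthens Theorems~D and~F of~\cite{prenosil21}, which provide cancellative algebras but no $\ell$-groups. It confirms Conjecture~B of that paper and the integral half of its Conjecture~A. The other half is false (Fact~\ref{fact: counterexample}). We do not revisit the results of~\cite{prenosil21} on Abelian $\ell$-groups, ideal residuation, or quasivarieties.

\subsection*{Representations}

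  All of these theorems come down to finding a map of the following kind. A \emph{representation} of a pomonoid $\alg{M}$ in a pogroup $\alg{G}$ is a map $\eta\colon M \to G$ such that for all $n \geq 0$ and all $a_{1}, \dots, a_{n}, b \in M$
\begin{align} \label{eq: representation}
  \eta(a_{1}) \cdots \eta(a_{n}) \leq \eta(b) \iff a_{1} \cdots a_{n} \leq b.
\end{align}
  It need not be a homomorphism. As in~\cite{prenosil21}, we take one generator $[a]$ for each $a \in M$. If $a_{1} \cdots a_{n} \leq b$, then the word $[a_{1}] \cdots [a_{n}] [b]^{-1}$ has to lie below $1$. So do its cyclic shifts, and so does every word obtained by repeatedly inserting such words into one another. A pattern of insertions is a non-crossing partition in the sense of Kreweras~\cite{kreweras72}. Now suppose that two adjacent letters cancel. If they lie in different blocks, we merge the blocks, which amounts to substituting one inequality into another. If they lie in the same block, this block expresses an inequality $ax \leq a$ or $xa \leq a$, and the definition of an integrally closed pomonoid applies.

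  The method has precedents in the study of invariant metrics on free groups. Non-crossing \emph{matchings} of letters are used to compute Graev metrics (see~\cite{slutsky11} for an account) and conjugation-invariant length functions~\cite{polymath18,gadgil+krishnapur20}. In particular, Gadgil and Krishnapur~\cite{gadgil+krishnapur20} check invariance under cancellation by splicing two matched pairs. Similar planar diagrams occur in work on Lambek's pregroups~\cite{preller+lambek07}. We adapt this device by allowing a block to be an entire inequality of $\alg{M}$.

\section{Pogroups from non-crossing partitions}
\label{sec: partitions}

  In this section $\alg{M}$ is an integrally closed pomonoid, which we represent in a pogroup.

  We consider words $\alpha, \beta, \dots$ in the \emph{positive} letters $[a]$ and the \emph{negative} letters $[a]^{-1}$, where $a \in M$. Words may be empty and need not be reduced. For a letter $x$ of either sign, $x^{-1}$ is the corresponding letter of the opposite sign. The symbols $u, v$ are reserved for \emph{positive words}, i.e.\ words without negative letters. The \emph{value} of $u = [a_{1}] \cdots [a_{n}]$ is $|u| \assign a_{1} \cdots a_{n} \in M$, the value of the empty word being $\e$. We call $\beta \alpha$ a \emph{rotation} of $\alpha \beta$.

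\begin{definition}
  A word is \emph{basic} if it has one of the following forms:
\begin{align*}
  & u \text{ with } |u| \leq \e, & & v [b]^{-1} u \text{ with } |u v| \leq b.
\end{align*}
\end{definition}

  The assumption on $\alg{M}$ enters only through the next fact.\footnote{For residuated lattices, the computation in part~(i) appears in~\cite[Proposition~2.3]{gil-ferez+lauridsen+metcalfe20}.}

\begin{fact} \label{fact: basic}
  Let $x$ be a letter.
\begin{enumerate}[(i)]
\item Rotations of basic words are basic.
\item If $x \alpha x^{-1}$ is basic, then so is $\alpha$.
\item If $x \alpha$ and $\beta x^{-1}$ are basic, then so is $\alpha \beta$.
\end{enumerate}
\end{fact}

\begin{proof}
  (i) In $v [b]^{-1} u$, the word $uv$ is what one reads cyclically after the negative letter, so it is unchanged by rotation. For positive words, observe that $ab \leq \e$ gives $(ba) b \leq b$, and hence $ba \leq \e$.

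  (ii) The word $\alpha$ is positive. We have $a |\alpha| \leq a$ if $x = [a]$, and $|\alpha| a \leq a$ if $x = [a]^{-1}$. Hence $|\alpha| \leq \e$.

  (iii) If $x = [a]$, then $\beta$ is positive and $|\beta| \leq a$. Replacing $[a]$ by $\beta$ does not increase values, so it turns $[a] \alpha$ into a basic word $\beta \alpha$. If $x = [a]^{-1}$, then likewise replacing $[a]$ by $\alpha$ turns $\beta [a]$ into a basic word $\beta \alpha$. Now apply~(i).
\end{proof}

  Consider a partition of the set of positions of a word into blocks. Each block, read from left to right, \emph{spells} a word. Two distinct blocks \emph{cross} if there are positions $i < j < k < l$ with $i, k$ in one of them and $j, l$ in the other. The partition is \emph{non-crossing} if no two blocks cross.

\begin{definition} \label{def: valid}
  A word is \emph{valid} if it has a non-crossing partition in which each block spells a basic word.
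\end{definition}

  For example, if $ab \leq f$ and $c \leq d$, then the blocks $\{ 1, 4, 5 \}$ and $\{ 2, 3 \}$ show that $[a] [c] [d]^{-1} [b] [f]^{-1}$ is valid. The empty word is also valid.

\begin{lemma} \label{lemma: cancellation}
  Valid words are closed under concatenation and rotation. For each letter $x$, the word $\alpha x x^{-1} \beta$ is valid if and only if $\alpha \beta$ is valid.
\end{lemma}

\begin{proof}
  For concatenation, place the two partitions side by side. For rotation, use Fact~\ref{fact: basic}(i) and observe that crossing depends only on the cyclic order of positions. If $\alpha \beta$ is valid, then so is $\beta \alpha x x^{-1}$, because $x x^{-1}$ is basic, and therefore so is its rotation $\alpha x x^{-1} \beta$.

  For the converse, we may rotate the cancelling letters to the two ends of the word. It thus suffices to show, for each letter $x$, that $\alpha$ is valid whenever $x \alpha x^{-1}$ is. Take a partition witnessing the validity of $x \alpha x^{-1}$. Let $B$ be the block of the first position and $C$ the block of the last one.

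  If $B = C$, delete these two positions. What remains of the block spells a basic word by Fact~\ref{fact: basic}(ii).

  If $B \neq C$, then $B$ lies entirely to the left of $C$, as otherwise they would cross. Merge $B$ with $C$ and delete the two positions. The new block spells a basic word by Fact~\ref{fact: basic}(iii). It crosses no other block $D$. Indeed, an element of $B$ lying between two elements of $D$ would, together with the first position, make $B$ cross $D$. The same holds for $C$ and the last position.

  In both cases, after discarding the block if it has become empty, we have a witness to the validity of $\alpha$.
\end{proof}

\begin{lemma} \label{lemma: one negative letter}
  The word $u [b]^{-1}$ is valid if and only if $|u| \leq b$.
\end{lemma}

\begin{proof}
  The word is basic if and only if $|u| \leq b$. This proves the right-to-left implication, as well as the base case of an induction on the number of blocks for the other one. If there are several blocks, choose among those which avoid the last position a block $B$ with $\max B - \min B$ least. Then $B$ is an interval: any other block with an element between $\min B$ and $\max B$ would lie wholly between them, since it does not cross $B$, and this contradicts the choice of $B$. Thus $u = u_{1} v u_{2}$, where $B$ spells $v$ and $|v| \leq \e$. The remaining blocks show that $u_{1} u_{2} [b]^{-1}$ is valid, so $|u| \leq |u_{1} u_{2}| \leq b$ by induction.
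\end{proof}

\begin{proposition} \label{prop: representation}
  Each integrally closed (commutative) pomonoid has a representation in some (Abelian) pogroup.
\end{proposition}

\begin{proof}
  Let $F$ be the free group on the positive letters. By Lemma~\ref{lemma: cancellation}, the validity of a word depends only on the element of $F$ which it denotes, and the elements denoted by valid words form a submonoid $K$ such that $gh \in K$ implies $hg \in K$. In other words, $K$ is closed under conjugation. The relation
\begin{align*}
  g \preceq h \iff g h^{-1} \in K
\end{align*}
  is therefore a preorder on $F$ preserved by multiplication on either side, and it makes $F / (K \cap K^{-1})$ into a pogroup $\alg{G}$. Let $\eta(a)$ be the class of $[a]$. Then (\ref{eq: representation}) is precisely Lemma~\ref{lemma: one negative letter}.

  If $\alg{M}$ is commutative and we want an Abelian group, we omit ``non-crossing'' from Definition~\ref{def: valid}. Basic words, and hence valid words, are now closed under all permutations of letters. Lemma~\ref{lemma: cancellation} is proved by the same deleting and merging: the merged block spells a permutation of the word supplied by Fact~\ref{fact: basic}(iii), and there are no crossings to check. Lemma~\ref{lemma: one negative letter} holds because the blocks split $|u|$ into a product of one factor below $b$ and other factors below $\e$. We obtain $K$, $\alg{G}$, and $\eta$ as before. The letters of a commutator can be partitioned into pairs $x, x^{-1}$, so all commutators lie in $K \cap K^{-1}$ and $\alg{G}$ is Abelian.
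\end{proof}

\section{Nuclear images of subpomonoids of pogroups}
\label{sec: pogroups}

  It remains to read off a nucleus from a representation. As in~\cite{prenosil21}, the nucleus multiplies out a word in $\alg{M}$.

\begin{lemma} \label{lemma: nucleus}
  Let $\eta$ be a representation of a pomonoid $\alg{M}$ in $\alg{G}$. Then $\alg{M}$ is a nuclear image of the subpomonoid $\alg{N}$ of $\alg{G}$ generated by $\eta[M]$. If $\alg{M}$ is integral, then $\alg{N}$ lies in the negative cone of $\alg{G}$.
\end{lemma}

\begin{proof}
  For $x = \eta(a_{1}) \cdots \eta(a_{n})$ put $h(x) \assign a_{1} \cdots a_{n}$. By~(\ref{eq: representation}),
\begin{align} \label{eq: adjunction}
  x \leq \eta(b) \iff h(x) \leq b.
\end{align}
  Hence $h\colon N \to M$ is well defined and isotone. It is a monoid homomorphism with $h(\eta(a)) = a$, and $\eta$ is an order embedding. The map $\gamma \assign \eta \circ h$ is thus isotone and idempotent, with image $\eta[M]$. By~(\ref{eq: adjunction}) we have $x \leq \gamma(x)$, and also $\gamma(x) \gamma(y) \leq \gamma(xy)$, since $h(\gamma(x) \gamma(y)) = h(xy)$. So $\gamma$ is a nucleus. Moreover, $\gamma(\eta(a) \eta(b)) = \eta(ab)$ and $\gamma(1) = \eta(\e)$, so $\eta$ is an isomorphism of $\alg{M}$ onto $\alg{N}_{\gamma}$. Finally, if $a \leq \e$, then $\eta(\e) \eta(a) \leq \eta(\e)$ by~(\ref{eq: representation}), and so $\eta(a) \leq 1$.
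\end{proof}

\begin{fact} \label{fact: necessity}
  Each nuclear image of a cancellative pomonoid $\alg{N}$ is integrally closed. It is commutative (integral) if $\alg{N}$ is.
\end{fact}

\begin{proof}
  Let $a, x \in \alg{N}_{\gamma}$. If $\gamma(ax) \leq a$, then $ax \leq a$, so $x \leq \e \leq \gamma(\e)$. The case of $\gamma(xa) \leq a$ is symmetric, and the second claim is immediate.
\end{proof}

\begin{theorem} \label{thm: main}
  A pomonoid is integrally closed [and commutative] if and only if it is a nuclear image of a subpomonoid of some [Abelian] pogroup. It is integral [and commutative] if and only if it is a nuclear image of a subpomonoid of the negative cone of some [Abelian] pogroup.
\end{theorem}

\begin{proof}
  From left to right, combine Proposition~\ref{prop: representation} with Lemma~\ref{lemma: nucleus}. From right to left, apply Fact~\ref{fact: necessity}.
\end{proof}

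  This completes the proof of Theorems~A and~B. Although we did not need to know the order of $\alg{N}$, it is easy to identify. For non-empty positive words, write $u \sqsubseteq [b_{1}] \cdots [b_{n}]$ if $u = u_{1} \cdots u_{n}$ for some possibly empty words $u_{i}$ with $|u_{i}| \leq b_{i}$. The \emph{free unital nuclear preimage} of~\cite{prenosil21} consists of the non-empty positive words under concatenation, ordered by $\sqsubseteq$ and identified when each is below the other. By the next proposition it is isomorphic to $\alg{N}$, so it embeds into a pogroup.

\begin{proposition} \label{prop: preimage}
  Let $\alg{M}$ be integrally closed and let $\alg{G}$ be the pogroup obtained from non-crossing partitions. For non-empty positive words $u$ and $v$, we have $u \leq v$ in $\alg{G}$ if and only if $u \sqsubseteq v$.
\end{proposition}

\begin{proof}
  Let $v = [b_{1}] \cdots [b_{n}]$. If $u \sqsubseteq v$, multiply the inequalities $u_{i} \leq [b_{i}]$. Conversely, let $u [b_{n}]^{-1} \cdots [b_{1}]^{-1}$ be valid. We use induction on $n$, the case $n = 1$ being Lemma~\ref{lemma: one negative letter}. The block of $[b_{n}]^{-1}$ has no other negative letter, so the interval which it spans spells $u_{n} [b_{n}]^{-1}$ for some decomposition $u = u' u_{n}$. As there are no crossings, each block lies inside this interval or is disjoint from it. Hence $u_{n} [b_{n}]^{-1}$ and $u' [b_{n-1}]^{-1} \cdots [b_{1}]^{-1}$ are both valid. Apply Lemma~\ref{lemma: one negative letter} to the first word and the inductive hypothesis to the second (the argument allows $u$ to be empty).
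\end{proof}

\section{Nuclear images of \texorpdfstring{sub-s$\ell$-monoids of $\ell$-groups}{sub-sl-monoids of l-groups}}
\label{sec: l-groups}

  We now turn to Theorem~C. An \emph{s$\ell$-monoid} is a pomonoid with binary joins over which multiplication distributes on both sides. A \emph{residuated lattice} is a pomonoid whose order is a lattice and in which each of the inequalities $ax \leq b$ and $xa \leq b$ has a largest solution $x$. An $\ell$-group, i.e.\ a pogroup whose order is a lattice, is an example of both notions, and so is its negative cone. A \emph{conucleus} is an isotone map $\sigma$ such that
\begin{align*}
  & \sigma(\sigma(x)) = \sigma(x) \leq x, & & \sigma(x) \sigma(y) \leq \sigma(xy), & & \sigma(\e) = \e.
\end{align*}
  The subpomonoid of its fixed points is called a \emph{conuclear image}. Nuclear and conuclear images of s$\ell$-monoids (residuated lattices) are again s$\ell$-monoids (residuated lattices); see~\cite{galatos+jipsen+kowalski+ono07}. Since the order and the multiplication determine all the other operations, it is enough to find isomorphisms of pomonoids.

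  Let $\AutR$ be the $\ell$-group of increasing bijections of $\mathbb{R}$, with the product $(fg)(x) \assign f(g(x))$ and the pointwise order. Refuting an inequality by letting its letters move a point along a chain is a standard technique for $\ell$-groups; see~\cite{colacito+galatos+metcalfe+santschi22} and the references there. Our task is to do so while preserving all the inequalities which hold in~$\alg{M}$.

\begin{proposition} \label{prop: l-representation}
  Each integral pomonoid $\alg{M}$ has a representation in a direct power of $\AutR$.
\end{proposition}

\begin{proof}
  Fix a non-empty word $w = [a_{1}] \cdots [a_{n}]$. For $0 \leq i < j \leq n$ put $w_{ij} \assign a_{i+1} \cdots a_{j}$, and define the following elements of $\AutR$, where $1$ as a group element is the identity map:
\begin{align*}
  p_{i}(x) & \assign i + \frac{x}{2n}, & q_{j}(x) & \assign j + 4n (x - j), & t_{ij} & \assign 1 \wedge p_{i} \wedge q_{j}, & z & \assign 1 \wedge \bigvee_{0 \leq k < l \leq n} q_{l} p_{k}.
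\end{align*}
  If $k < l$, then $q_{l}(p_{k}(n)) \leq q_{l}(l - \frac{1}{2}) = l - 2n < 0$. Thus $z(n) < 0$. Now let
\begin{align*}
  \eta_{w}(\e) & \assign 1, & \eta_{w}(a) & \assign \bigvee \big( \{ z \} \cup \set{t_{ij}}{w_{ij} \leq a} \big) \text{ for } a \neq \e.
\end{align*}
  This is an isotone map from $\alg{M}$ into the negative cone.

  We claim that $\eta_{w}(a) \eta_{w}(b) \leq \eta_{w}(ab)$. We may assume that $a, b \neq \e$, so that $ab \neq \e$. It suffices to bound $fg$, where $f$ is a joinand of $\eta_{w}(a)$ and $g$ is a joinand of $\eta_{w}(b)$. Since $f, g \leq 1$, we have $fg \leq f \wedge g$, which settles the case where $f$ or $g$ is $z$. So let $f = t_{ij}$ and $g = t_{kl}$ with $w_{ij} \leq a$ and $w_{kl} \leq b$. If $k < j$, then $fg \leq 1 \wedge q_{j} p_{k} \leq z$. If $j \leq k$, then $fg \leq f \wedge g \leq t_{il}$, and $w_{il} \leq w_{ij} w_{kl} \leq ab$ by integrality. This proves the claim.

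  Suppose next that $a_{1} \cdots a_{n} \nleq b$. By integrality $b \neq \e$ and no $w_{ij}$ lies below $b$, so $\eta_{w}(b) = z$. On the other hand, $\eta_{w}(a_{j})(j) \geq t_{j-1,j}(j) \geq j-1$ for each $j$, so $\eta_{w}(a_{1}) \cdots \eta_{w}(a_{n})$ sends $n$ to a non-negative number. This product is therefore not below $\eta_{w}(b)$.

  Finally, let $\eta(a) \assign (\eta_{w}(a))_{w}$, where $w$ ranges over all non-empty positive words. Isotonicity and the claim yield the right-to-left implication in~(\ref{eq: representation}). The previous paragraph yields the other implication for $n \geq 1$, and the case $n = 0$ follows because $\eta(\e) = 1$.
\end{proof}

  Below we write $\eta(u) \assign \eta(a_{1}) \cdots \eta(a_{n})$ for $u = [a_{1}] \cdots [a_{n}]$.

\begin{theorem} \label{thm: sl-monoids}
  An s$\ell$-monoid is integral if and only if it is a nuclear image of a sub-s$\ell$-monoid of the negative cone of an $\ell$-group.
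\end{theorem}

\begin{proof}
  Such images are integral by Fact~\ref{fact: necessity}. Conversely, let $\eta$ be a representation of an integral s$\ell$-monoid $\alg{M}$ in an $\ell$-group $\alg{G}$. The elements $x = \eta(u_{1}) \vee \dots \vee \eta(u_{k})$ with $k \geq 1$ form a sub-s$\ell$-monoid $\alg{L}$ of the negative cone. Put $h(x) \assign |u_{1}| \vee \dots \vee |u_{k}|$. Then~(\ref{eq: adjunction}) holds, so $h$ is well defined, and it is a monoid homomorphism because multiplication distributes over joins in $\alg{G}$ and in $\alg{M}$. The proof of Lemma~\ref{lemma: nucleus} now shows that $\eta \circ h$ is a nucleus on $\alg{L}$ with image isomorphic to $\alg{M}$.
\end{proof}

  As in~\cite{prenosil21}, the step to finite residuated lattices rests on a well-quasi-ordering argument. We use Higman's lemma~\cite{higman52} in the following form: each set $W$ of words over a finite alphabet has a finite subset $W_{0}$ such that every word in $W$ can be turned into a word in $W_{0}$ by deleting some (possibly none) of its letters.

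\begin{theorem} \label{thm: finite rls}
  The following are equivalent for a finite residuated lattice $\alg{M}$:
\begin{enumerate}[(i)]
\item $\alg{M}$ is integral,
\item $\alg{M}$ is a nuclear image of a conuclear image of (the negative cone of) an $\ell$-group,
\item $\alg{M}$ is a nuclear image of some (integral) cancellative residuated lattice.
\end{enumerate}
\end{theorem}

\begin{proof}
  Clearly (ii) implies (iii). Given (iii), $\alg{M}$ is integrally closed by Fact~\ref{fact: necessity}. Its top element satisfies $\top \top \leq \top$, so $\top \leq \e$, which is~(i).

  Assume (i), and take $\eta$, $\alg{G}$, and $\alg{L}$ as in the previous proof. Let $c \assign \eta(\bot)$, where $\bot$ is the least element of $\alg{M}$. The elements $g$ such that $c^{k} \leq g \leq c^{-k}$ for some $k \geq 0$ form an $\ell$-subgroup $\alg{H}$ of $\alg{G}$ which contains~$\alg{L}$. For $g \in H$ the set of positive words $W \assign \set{u}{\eta(u) \leq g}$ is non-empty. Choose $W_{0}$ by Higman's lemma. Deleting letters from $u$ can only increase $\eta(u)$, so
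\begin{align*}
  \sigma(g) \assign \bigvee \set{\eta(u)}{u \in W_{0}}
\end{align*}
  is the largest element of $L$ below $g$. As $L$ is a submonoid, it follows that $\sigma$ is a conucleus on $\alg{H}$ with image~$\alg{L}$. It restricts to a conucleus on the negative cone of $\alg{H}$ with the same image. Since $\alg{M}$ is a nuclear image of $\alg{L}$, both versions of~(ii) hold.
\end{proof}

  The non-integral half of Conjecture~A of~\cite{prenosil21} asserts that all integrally closed s$\ell$-monoids are nuclear images of sub-s$\ell$-monoids of $\ell$-groups. This already fails for the free s$\ell$-monoid on one generator.

\begin{fact} \label{fact: counterexample}
  Some integrally closed s$\ell$-monoid is not a nuclear image of any cancellative s$\ell$-monoid.
\end{fact}

\begin{proof}
  Every s$\ell$-monoid satisfies $(\e \vee x) x \leq (\e \vee x)(\e \vee x^{2})$, so the cancellative ones satisfy $x \leq \e \vee x^{2}$. So do their nuclear images, since $\e \vee x^{2} \leq \gamma(\gamma(\e) \vee \gamma(x^{2}))$. Now consider the non-empty finite sets of non-negative integers under union and setwise addition, with unit $\{ 0 \}$. If $A + X \subseteq A$, then comparing maxima gives $X = \{ 0 \}$, so this s$\ell$-monoid is integrally closed. But the inequality fails for $x = \{ 1 \}$, as $\{ 1 \} \nsubseteq \{ 0, 2 \}$.
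\end{proof}

  A description of the nuclear images of sub-s$\ell$-monoids of arbitrary $\ell$-groups must therefore involve further axioms. We leave open the problem of finding them.

\end{document}
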